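# A short proof of effective quenched linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragičević and Hafouta proved that the equivariant densities of a random cocycle are differentiable in a parameter, with remainder $U(\omega)|\varepsilon|^{1+a}$, where $U$ has a prescribed moment. We give a half-page proof with an explicit $U$ and a larger range of $a$. Their annealed theorem follows by integration, and their theorem on the asymptotic variance follows in about a page, under fewer hypotheses. In part of the parameter range, a moment exponent in their printed statement needs correction, as we show by a counterexample.

## 1. Introduction

### 1.1 Setting

Let $\sigma$ be an invertible ergodic measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $\mathcal B_{ss}\subset\mathcal B_s\subset\mathcal B_w$ be Banach spaces with $\|\cdot\|_w\le\|\cdot\|_s\le\|\cdot\|_{ss}$. Let $\psi\in\mathcal B_w^*$ and $V_s=\mathcal B_s\cap\ker\psi$. Let $I\subset(-1,1)$ be an open interval containing $0$.

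For $\omega\in\Omega$ and $\varepsilon\in I$, let $L_{\omega,\varepsilon}$ be a linear operator, bounded on each of the three spaces, with $\psi\circ L_{\omega,\varepsilon}=\psi$. Put
$$L^n_{\omega,\varepsilon}=L_{\sigma^{n-1}\omega,\varepsilon}\cdots L_{\omega,\varepsilon},\qquad D_{\omega,\varepsilon}=\varepsilon^{-1}(L_{\omega,\varepsilon}-L_{\omega,0})\quad(\varepsilon\ne0).$$

We are given $\beta>1$ and random variables $C_i\in L^{p_i}$ ($0\le i\le4$) and $A,B\in L^{p_5}$. All these variables are at least $1$, and all $p_i$ are positive. We assume the following for $n\ge0$, $\varepsilon\in I$, and $\omega$ in an invariant set of full measure.

- **(H1)** $\|L^n_{\omega,\varepsilon}\|_{w\to w}\le C_0(\sigma^n\omega)$.
- **(H2)** $\|L^n_{\omega,\varepsilon}v\|_w\le C_1(\omega)(n+1)^{-\beta}\|v\|_s$ for $v\in V_s$.
- **(H3)** $\|L_{\omega,\varepsilon}-L_{\omega,0}\|_{s\to w}\le C_2(\omega)|\varepsilon|$.
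- **(H4)** There is a linear map $D_{\omega,0}:\mathcal B_{ss}\to V_s$ with $\|D_{\omega,0}\|_{ss\to s}\le C_3(\omega)$ and $\|D_{\omega,\varepsilon}-D_{\omega,0}\|_{ss\to s}\le C_3(\omega)|\varepsilon|$.
- **(H5)** There are $h_{\omega,\varepsilon}$, measurable in $\omega$, with $L_{\omega,\varepsilon}h_{\omega,\varepsilon}=h_{\sigma\omega,\varepsilon}$, $\psi(h_{\omega,\varepsilon})=1$ and $\|h_{\omega,\varepsilon}\|_{ss}\le C_4(\omega)$.
- **(H6)** $\|L^n_{\omega,0}\|_{s\to s}\le A(\omega)B(\sigma^n\omega)$.

These are the six hypotheses of [DH, §2]. To put them in this form, replace each random variable by its maximum with $1$, multiply $C_1$ by $2^\beta$, and intersect the translates of the full-measure set.

The desired conclusion is that, for almost every $\omega$ and simultaneously for all $\varepsilon\in I\setminus\{0\}$,
$$\Big\|\frac{h_{\omega,\varepsilon}-h_{\omega,0}}{\varepsilon}-\hat h_\omega\Big\|_w\le U(\omega)|\varepsilon|^a,\qquad \hat h_\omega=\sum_{n\ge0}L^n_{\sigma^{-n}\omega,0}D_{\sigma^{-n-1}\omega,0}h_{\sigma^{-n-1}\omega,0}.\tag{1}$$

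### 1.2 Previous results

Quenched linear response under uniform decay of correlations is due to Sedro and Rugh [SR], Dragičević and Sedro [DS], and Crimmins and Nakano [CN]. Dragičević, Giulietti and Sedro [DGS] allowed nonuniform decay, but obtained only a tempered $U$.

The best result, and the only proof known to us in this generality, is the main theorem of Dragičević and Hafouta [DH]. It asserts (1) with $U\in L^s$ when
$$\delta>0,\quad 0<r<\beta-1,\quad p_ir>3\ \ (1\le i\le4),\quad a=\frac{\beta-1-r}{\beta+1-r+1/s+\delta},\tag{2}$$
and $s=s_*$, where
$$\frac1{s_*}=\frac1{p_0}+\frac1{p_1}+\frac1{\min(p_2,p_3)}+\frac1{p_4}+\frac2{p_5}.$$

Their proof bounds the growth of each random variable along orbits, splits the error into three sums, and optimizes a cutoff $N(\varepsilon)$. The later papers [DH2] and [GL] also use a cutoff, and they assume uniform exponential decay. The variance argument of [DH] was adapted to intermittent maps in [DL].

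### 1.3 What is new

Define
$$\frac1{q_1}=\frac1{p_1}+\frac1{p_3}+\frac1{p_4},\qquad \frac1{q_2}=\frac1{p_0}+\frac1{p_2}+\frac1{p_3}+\frac1{p_4}+\frac2{p_5}.$$

**Theorem A.** *Assume (H1)–(H6). Let $0<a<1$ and put*
$$\kappa=\frac1{p_2}+\frac1{p_5},\qquad \lambda=\frac{1-a}{p_1}+\frac1{p_3}+\frac1{p_4}+\frac a{p_5}.$$
*Suppose that*
$$(1-a)\beta>a\max(1,\kappa)+\max(1,\lambda).\tag{3}$$
*Then the series for $\hat h_\omega$ converges absolutely in $\mathcal B_w$ almost surely, and (1) holds with $U\in L^u$, where*
$$\frac1u=\frac a{p_0}+a\kappa+\lambda=\frac{1-a}{q_1}+\frac a{q_2}.$$

For example, if all $p_i\ge3$, then every $a<(\beta-1)/(\beta+1)$ is allowed. The losses caused by $r$ and $1/s$ in (2) disappear.

**Corollary B (the main theorem of [DH]).** *Assume (H1)–(H6) and (2), with any $0<s\le\min(q_1,q_2)$. Then (1) holds with $U\in L^s$.*

**The printed exponent.** We always have $s_*\le q_1$, and $s_*\le q_2$ holds exactly when $p_1\le\max(p_2,p_3)$. In that range Corollary B gives the theorem exactly as printed.

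Outside that range Corollary B gives it with $q_2$ in place of $s_*$. This is also what the original argument yields. That argument puts a product of translates of $C_0,C_2,C_3,C_4,A,B$ in $L^{s_*}$, whereas Hölder's inequality gives $L^{q_2}$. The appendix shows that **the statement with $s_*$ is false in general**, so some correction is unavoidable.

**Method.** We write the difference quotient as one series and bound each term of the error in two ways. The geometric mean of the two bounds is summable, and its sum is $U|\varepsilon|^a$. There is no cutoff, no splitting of the series, and no separate growth estimate for each random variable. Sections 3 and 4 derive the other two main theorems of [DH] from the same estimates.

The two telescoping identities below are standard and also appear in [DH]. Taking a geometric mean term by term is a familiar way to prove Hölder continuity of Weierstrass-type series. No result of [DH] is used.

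## 2. Proof of the main theorem

Write $X[n]$ for the value of a random object $X$ at $\sigma^{-n}\omega$, and usually omit $\omega$. For a random variable $X\ge0$, put
$$S_\gamma X=\sum_{n\ge0}(n+1)^{-\gamma}X[n].$$
If $X\in L^p$ and $\gamma>\max(1,1/p)$, then $S_\gamma X\in L^p$. This is the triangle inequality when $p\ge1$, and subadditivity of $x\mapsto x^p$ when $p<1$.

**Proof of Theorem A.** By (3), choose $\gamma>\max(1,\kappa)$ such that $\eta=(1-a)\beta-a\gamma>\max(1,\lambda)$. Put
$$E=(C_3C_4)\circ\sigma^{-1},\qquad W=C_0\,S_\gamma(C_2B),\qquad U=4\,W^a\,S_\eta(C_1^{1-a}A^aE).$$
Hölder's inequality gives $U\in L^u$. Since $\lambda\ge(1-a)/q_1$, condition (3) implies $\beta>\max(1,1/q_1)$. So $S_\beta(C_1E)$ and $S_\beta(C_1C_4)$ lie in $L^{q_1}$. Fix $\omega$ in the invariant set at which these two sums and $U$ are finite.

Let $P^n_\varepsilon=L^n_\varepsilon[n]$ and
$$G_n(\varepsilon)=P^n_\varepsilon\,(D_\varepsilon h_0)[n+1].$$
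By (H4) and (H5), the vector $(D_\varepsilon h_0)[n+1]$ lies in $V_s$ and has strong norm at most $2E[n]$. Hence (H2) gives the first bound,
$$\|G_n(\varepsilon)\|_w\le2(n+1)^{-\beta}(C_1E)[n].\tag{4}$$
In particular, $\hat h=\sum_nG_n(0)$ converges absolutely.

We have $\varepsilon G_n(\varepsilon)=P_\varepsilon^{n+1}h_0[n+1]-P_\varepsilon^nh_0[n]$. Also, by (H2) and (H5),
$$\|P^n_\varepsilon h_0[n]-h_\varepsilon\|_w=\|P^n_\varepsilon(h_0-h_\varepsilon)[n]\|_w\le2(n+1)^{-\beta}(C_1C_4)[n]\to0.$$
Therefore
$$h_\varepsilon-h_0=\varepsilon\sum_{n\ge0}G_n(\varepsilon).\tag{5}$$

Next, change one factor at a time and use (H1), (H3) and (H6):
$$P^n_\varepsilon-P^n_0=\sum_{j=1}^nP_\varepsilon^{j-1}\,(L_\varepsilon-L_0)[j]\,L_0^{n-j}[n],\qquad \|P^n_\varepsilon-P^n_0\|_{s\to w}\le|\varepsilon|\,C_0\,A[n]\sum_{j=1}^n(C_2B)[j].\tag{6}$$
In $G_n(\varepsilon)$, replacing $D_\varepsilon$ by $D_0$ costs at most $|\varepsilon|C_0\,E[n]$, by (H1), (H4) and (H5). Then replacing $P^n_\varepsilon$ by $P^n_0$ gives the second bound,
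$$\|G_n(\varepsilon)-G_n(0)\|_w\le|\varepsilon|\,C_0\,(AE)[n]\sum_{j=0}^n(C_2B)[j]\le|\varepsilon|\,W\,(n+1)^\gamma(AE)[n].\tag{7}$$

Since $\min(x,y)\le x^{1-a}y^a$, the bounds (4) and (7) give
$$\|G_n(\varepsilon)-G_n(0)\|_w\le4|\varepsilon|^aW^a(n+1)^{-\eta}(C_1^{1-a}A^aE)[n].$$
Summing over $n$ and using (5) gives (1). ∎

**Proof of Corollary B.** We have $u\ge\min(q_1,q_2)\ge s$ and $r>1/q_1$. Rearranging the definition of $a$ gives
$$(1-a)\beta=1+a+(1-a)r+\frac as+a\delta>1+a+\frac1u\ge a(1+\kappa)+(1+\lambda).$$
This implies (3). ∎

## 3. Annealed linear response

Suppose that $\mathcal B_w\subset L^1(m)$ for a probability space $(M,m)$, with $\|\cdot\|_{L^1}\le\|\cdot\|_w$ and $\psi(v)=\int v\,dm$. The following is the theorem of [DH, §3], with a rate added.

**Corollary C.** *Assume (H1)–(H6), allowing the exceptional null set to depend on $\varepsilon$. Let $\Phi:\Omega\times M\to\mathbb R$ be measurable, with $\|\Phi_\omega\|_\infty\in L^{p_6}$ and $1/p_6+1/\min(q_1,q_2)\le1$. Then, for every $0<a<(\beta-1)/(\beta+1)$,*
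$$\mathbb E\int\Phi h_\varepsilon\,dm=\mathbb E\int\Phi h_0\,dm+\varepsilon\,\mathbb E\int\Phi\hat h\,dm+O(|\varepsilon|^{1+a}).$$

**Proof.** Here $\kappa\le1/q_2\le1$ and $\lambda\le1/u\le1$, so (3) holds. For a given $\varepsilon$, the proof of (1) uses only the parameters $0$ and $\varepsilon$, and $U$ does not depend on $\varepsilon$. Thus (1) holds almost surely for each $\varepsilon$.

Now integrate against $\Phi$. By Hölder's inequality, the product of $\|\Phi_\omega\|_\infty$ with each of $C_4$, $S_\beta(C_1E)$ and $U$ is integrable. ∎

## 4. Differentiability of the variance

Let $M$ be a compact Riemannian manifold with normalized volume $m$, and let $\psi(v)=\int v\,dm$. Let $L_{\omega,\varepsilon}$ be the transfer operators of measurable random maps $T_{\omega,\varepsilon}$, with equivariant probability measures $\mu_{\omega,\varepsilon}=h_{\omega,\varepsilon}m$. Take $(\mathcal B_w,\mathcal B_s,\mathcal B_{ss})=(C^0,C^1,C^3)$.

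For a measurable $f:\Omega\times M\to\mathbb R$, put
$$k_n(\omega,\varepsilon)=\operatorname{Cov}_{\mu_{\omega,\varepsilon}}\big(f_\omega,\ f_{\sigma^n\omega}\circ T^n_{\omega,\varepsilon}\big),\qquad c_n(\varepsilon)=\mathbb E\,k_n(\cdot,\varepsilon).$$

**Theorem D.** *Assume (H1)–(H6) with $\beta>4$, $p_0\ge8$ and $p_1,\dots,p_5\ge30$. Suppose that $\|L^n_{\omega,0}\|_{C^3\to C^3}\le A_3(\sigma^n\omega)$ and $\|f_\omega\|_{C^3}\le F(\omega)$, where $A_3,F\in L^8$. Then, for each $\varepsilon$ and almost every $\omega$,*
$$\frac1N\operatorname{Var}_{\mu_{\omega,\varepsilon}}\Big(\sum_{n=0}^{N-1}f_{\sigma^n\omega}\circ T^n_{\omega,\varepsilon}\Big)\longrightarrow\Sigma^2_\varepsilon:=c_0(\varepsilon)+2\sum_{n\ge1}c_n(\varepsilon).$$
*Moreover, $\Sigma_\varepsilon^2$ is differentiable at $0$, and the series may be differentiated term by term.*

This contains the theorem of [DH, §4], whose assumed bound on $C^0$ is (H1) with $p_0=8$. Their additional condition $\beta>1+1/a$ and their additional operator bounds on $C^1$ and $C^2$ are not needed.

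We use Landau's observation [La] that bounds on a function and on its Taylor remainder bound its derivative. A similar device is used for two of the terms in [DH]. Applying it once, to the whole correlation $c_n$, removes the need to prove summability for each piece of the derivative. We also use the classical Landau–Kolmogorov inequality
$$\|v\|_{C^1}\le c_M\|v\|_{C^0}^{2/3}\|v\|_{C^3}^{1/3}.\tag{8}$$

**Proof.** Implied constants are independent of $\omega$, $n$ and $\varepsilon$.

*Existence of the limit.* This step is standard; compare [Ki]. Put $v_\varepsilon=(f-\psi(fh_\varepsilon))h_\varepsilon\in V_s$. Then $\|v_\varepsilon\|_{C^3}\lesssim FC_4$ and $k_n(\sigma^{-n}\omega,\varepsilon)=\psi(f\,P^n_\varepsilon v_\varepsilon[n])$. By (H2) and Hölder's inequality,
$$|c_n(\varepsilon)|\le\mathbb E|k_n(\cdot,\varepsilon)|\lesssim(n+1)^{-\beta}.\tag{9}$$
The normalized variance equals
$$\frac1N\sum_{i=0}^{N-1}\Big(k_0+2\sum_{1\le n<N-i}k_n\Big)(\sigma^i\omega,\varepsilon).$$
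Apply Birkhoff's theorem to $k_0,\dots,k_l$ and to $\sum_{n>l}|k_n|$, and then let $l\to\infty$. This gives the limit.

*Differentiability.* We show below that there are numbers $d_n$ with
$$|c_n(\varepsilon)-c_n(0)-\varepsilon d_n|\lesssim|\varepsilon|^{4/3}\qquad\text{for }|\varepsilon|\le(n+1)^{-3}.\tag{10}$$
Fix a positive $t_0\in I$ and put $t_n=t_0(n+1)^{-3\beta/4}\le(n+1)^{-3}$. Taking $\varepsilon=t_n$ in (10) and using (9) gives $|d_n|\lesssim(n+1)^{-\beta/4}$. Consequently
$$\Big|\frac{c_n(\varepsilon)-c_n(0)}\varepsilon\Big|\lesssim(n+1)^{-\beta/4},$$
by (10) when $|\varepsilon|\le t_n$ and by (9) otherwise. Since $\beta>4$, dominated convergence permits termwise differentiation.

*Proof of (10).* Theorem A applies with $a=1/3$ and gives $U\in L^6$. By (4) and (5), the difference $\Delta=h_\varepsilon-h_0$ satisfies $\|\Delta\|_{C^0}\le|\varepsilon|R$, where $R=2S_\beta(C_1E)\in L^{10}$. We have
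$$v_\varepsilon-v_0=\Lambda\Delta-\psi(f\Delta)\Delta,\qquad \Lambda g:=fg-\psi(fg)h_0-\psi(fh_0)g.$$
Put $Z=FC_4(U+R^2)$ and $\hat v=\Lambda\hat h$. Then
$$\|v_\varepsilon-v_0-\varepsilon\hat v\|_{C^0}\lesssim|\varepsilon|^{4/3}Z,\qquad\|v_\varepsilon-v_0\|_{C^0}\lesssim|\varepsilon|Z,\qquad\|v_\varepsilon-v_0\|_{C^1}\lesssim|\varepsilon|^{2/3}Z,$$
where the last estimate uses (8). By (6),
$$P^n_\varepsilon v_\varepsilon[n]-P_0^nv_0[n]=P_0^n(v_\varepsilon-v_0)[n]+(P^n_\varepsilon-P^n_0)(v_\varepsilon-v_0)[n]+\varepsilon\sum_{j=1}^nP_\varepsilon^{j-1}D_\varepsilon[j]\,y_j.$$
Here $y_j=(L_0^{n-j}v_0)[n]$, so $\|y_j\|_{C^3}\lesssim A_3[j]\,Z[n]$.

We estimate the three terms in the weighted norm $\mathbb E(F\|\cdot\|_{C^0})$. Each random coefficient that occurs is a product of at most one translate of each of $F,C_0,A_3,Z,C_2,C_3,A,B$. Its expectation is uniformly bounded by Hölder's inequality, because $\frac48+\frac5{30}+\frac15<1$.

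- The first term is $\varepsilon P_0^n\hat v[n]+O(|\varepsilon|^{4/3})$, by (H1).
- The second term is $O(n|\varepsilon|^{5/3})$, by (6).
- In the third term, $P_\varepsilon^{j-1}D_\varepsilon[j]y_j$ differs from its value at $\varepsilon=0$ by $O(j|\varepsilon|)$. This is the first inequality of (7), with $y_j$ in place of $h_0[j]$.

Applying $\mathbb E\,\psi(f\,\cdot)$ and collecting the linear terms gives
$$c_n(\varepsilon)-c_n(0)=\varepsilon d_n+O\big(|\varepsilon|^{4/3}+n|\varepsilon|^{5/3}+n^2\varepsilon^2\big).$$
This implies (10). ∎

## Appendix. The printed exponent cannot hold in general

Nothing above depends on this example.

**Proposition E.** *There is a system satisfying (H1)–(H6) for every $\beta>1$, with $p_0=6$, $p_2=p_3=3$ and constant $C_1,C_4,A,B$, for which (1) with $U\in L^s$ forces $s(3+4a)\le12$.*

Take $p_1=p_4=p_5=120$, $\beta=100$, $r=2$ and $\delta=7/15$. The printed statement gives $s_*=15/8$ and $a=0.97$. Then $s_*(3+4a)=12.9$, a contradiction.

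**Proof.** *The base.* Consider the Markov chain on the states $(k,j)$ with $k\ge1$ and $0\le j\le k$. It moves from $(k,j)$ to $(k,j-1)$ when $j\ge1$. From $(k,0)$ it *restarts* at $(l,l)$ with probability proportional to $l^{-3}2^{-12l}$.

This chain is irreducible and positive recurrent. The stationary weight of $(k,j)$ is proportional to $k^{-3}2^{-12k}$. Let $\sigma$ be the shift on its two-sided stationary paths, which is ergodic. With $K=2^k$,
$$\mathbb EK^{12}<\infty,\qquad\mathbb E\big(K^p1_{\{j=0\}}\big)=\infty\quad\text{for }p>12.\tag{11}$$

*The spaces.* A vector consists of a real coordinate $x_0$ and one block $(x_1,x_2,x_3,x_4)\in\mathbb C^4$ for each state. Put $\psi(x)=x_0$. The three norms are weighted $\ell^1$ norms in which $x_0$ has weight $1$. The weights in block $(k,j)$ are $16^{-j}$ times the following.

| norm | $x_1$ | $x_2$ | $x_3$ | $x_4$ |
|---|---|---|---|---|
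| $w$ | $K^{-2}$ | $K^{-4}$ | $K^{-3}$ | $K^{-1}$ |
| $s$ | $1$ | $1$ | $K^{-1}$ | $K^{-1}$ |
| $ss$ | $1$ | $K^4$ | $K^4$ | $1$ |

*The operators.* Let $I=(-1,1)$. For a block with parameter $K$, put
$$t=K^4\varepsilon,\qquad\phi=\frac1{1+it},\qquad\chi=1_{\{|t|\le K^3\}}.$$
The operator $L_{\omega,\varepsilon}$ keeps $x_0$, reads block $\omega_0$, writes block $\omega_1$, and sets all other blocks to zero. At a restart it writes $x_0(\phi,0,0,\phi)$, using the new $K$. At any other step it writes
$$(x_1-\phi x_2,\ \ d,\ \ \chi d,\ \ x_1-\phi x_3),\qquad d=(1+it)x_1-x_2-x_0.$$
Let $h_{\omega,\varepsilon}$ have $x_0=1$, have $(\phi,0,0,\phi)$ in block $\omega_0$, and vanish elsewhere. Then (H5) holds with $C_4=3$.

*Hypotheses (H1), (H2) and (H6).* Two steps without a restart produce
$$\big(\phi x_0,\ 0,\ 0,\ \phi x_0+(1-\chi)\phi d\big).$$
Hence $L^n_{\omega,\varepsilon}=\psi(\cdot)\,h_{\sigma^n\omega,\varepsilon}$ whenever $n\ge3$ or a restart occurs. It remains to inspect the one-step and two-step matrices. The factors $16^{-j}$ affect only constants.

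For each nonzero entry, the ratio of target weight to source weight is $O(1)$ in the $s$-norm. In the $w$-norm it is $O(K^2)$, except for the two-step entry $x_2\to x_4$. There the ratio is $O(K^3)$, but the coefficient has modulus $(1-\chi)|\phi|\le K^{-3}$.

Only two coefficients can exceed $1$ in modulus:
$$|1+it|\le2K^4\ \text{ at }x_1\to x_2,\qquad \chi|1+it|\le2K^3\ \text{ at }x_1\to x_3.$$
These are cancelled by the target $w$-weights $K^{-4}$ and $K^{-3}$. Thus $C_0=O(K^2)$, while $C_1$, $A$ and $B$ can be taken constant.

*Hypotheses (H3) and (H4).* Each one-step coefficient differs from its value at $0$ by at most $|t|$. So $C_2=O(K^4)$.

Let $D_{\omega,0}$ be the entrywise derivative at $\varepsilon=0$. Its entries are $O(K^4)$, and there are two kinds of Taylor remainder.

- The remainder $|\phi-1+it|\le t^2$ occurs only where the ratio of target $s$-weight to source $ss$-weight is $O(K^{-4})$. At a restart this follows from $16^{-k}=K^{-4}$.
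- The remainder $(1-\chi)d$ has coefficients at most $2K^{-3}t^2$, and its target has $s$-weight factor $K^{-1}$.

Both contribute $O(K^{-4}t^2)=O(K^4\varepsilon^2)$. So $C_3=O(K^4)$, and (11) gives the stated moments.

*The lower bound.* If (1) holds, then $\hat h_\omega$ is the coordinatewise derivative of $h_{\omega,\varepsilon}$ at $0$. Take $\omega_0=(k,0)$ and $\varepsilon=K^{-4}$. The coordinate $x_4$ gives
$$U(\omega)K^{-4a}\ge K^{-1}K^4\Big|\frac1{1+i}-1+i\Big|=\frac{K^3}{\sqrt2}.$$
By (11), $U\in L^s$ forces $s(3+4a)\le12$. ∎
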